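\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Lattice continuum limit at real energies]
{A short proof of the continuum limit for lattice Schr\"odinger operators at real energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 15pt

\begin{abstract}
Isozaki and Jensen showed that outgoing solutions of the Helmholtz equation on a periodic lattice converge, as the mesh size $h$ tends to $0$, to outgoing solutions of a Schr\"odinger or Dirac equation on ${\bf R}^d$. We give an elementary proof. Two integrations by parts and H\"older's inequality bound the energy derivative of the resolvent by an integrable power of ${\rm Im}\,z$, uniformly in $h$, so that the limits $h\to0$ and ${\rm Im}\,z\to0$ commute. The convergence is obtained in an operator norm. A potential can therefore be added by a Neumann series, and unique continuation on the lattice is not needed.
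\end{abstract}

\maketitle

\section{Introduction}
Near a band edge or a conical point, waves on a fine periodic lattice are expected to behave like those of an operator with constant coefficients on ${\bf R}^d$. For scattering solutions this was proved by Isozaki and Jensen \cite{IJ}. Let $H_{0,h}$ be the Laplacian of the lattice with mesh size $h$, shifted by a reference energy, rescaled and gauge transformed. Denote by $T_h(z)f$ the function obtained by sampling $f$, applying $(H_{0,h}-z)^{-1}$, localizing to the relevant band and interpolating. Let $T_0(z)$ be the resolvent of the limit operator. The main results of \cite{IJ}, Theorems 4.6 and 4.7, say that for $E>0$ and $f$ in a weighted Sobolev space
\begin{equation}
T_h(E+i0)f\to T_0(E+i0)f\quad\text{in}\quad L^{2,-s}({\bf R}^d),\quad s>1/2,
\label{Intro1}
\end{equation}
and that the limit is the outgoing solution of the continuum equation. Theorem 5.4 there is the corresponding result with a potential. (We follow the numbering of the arXiv version.) The purpose of this paper is to give a short proof of these three theorems.

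For $\epsilon={\rm Im}\,z>0$, the convergence of $T_h(z)$ is a statement about bounded Fourier multipliers. What has to be justified is the interchange of the limits $h\to0$ and $\epsilon\to0$. We do this by estimating $T_h'=dT_h/dz$. With constants independent of $h$,
$$
\|T_h'(z)f\|_{L^2}\le C\epsilon^{-3/2},\qquad
\|T_h'(z)f\|_{L^{2,-1}}\le C\epsilon^{-1/2}.
$$
Each inequality costs one integration by parts in the momentum variable. H\"older's inequality then gives
\begin{equation}
\|T_h'(z)f\|_{L^{2,-s}}\le C\epsilon^{s-3/2},\quad 0\le s\le1,
\label{Intro2}
\end{equation}
and the right-hand side is integrable at $\epsilon=0$ precisely when $s>1/2$. This yields (\ref{Intro1}).

The proof in \cite{IJ} follows the compactness method of Eidus \cite{Eidus}. It uses a local factorization of the symbol, estimates in the spaces of Agmon--H\"ormander \cite{AgHo}, a microlocal radiation condition uniform in $h$, and a uniqueness theorem to identify the limits of subsequences. With a potential it also uses the limiting absorption principle on the lattice, discrete a priori estimates and an argument by contradiction. None of these is needed for the convergence here. The radiation condition is checked once, for the continuum solution. Moreover, (\ref{Intro1}) holds in an operator norm, locally uniformly in $E$. This is what makes the case with a potential short.

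In \S 2 we fix the notation. In \S 3 we state the assumptions, compare them with those of \cite{IJ}, and expand the symbol. The free equation is treated in \S 4, where Theorems \ref{ThmFree} and \ref{ThmLimit} together contain \cite[Theorems 4.6, 4.7]{IJ}. In \S 5 we add a potential, and Theorem \ref{ThmPot} contains \cite[Theorem 5.4, Corollary 5.5]{IJ}. Non-real energies are covered in \S 6. In \S 7 we look at three lattices, among them the Kagome lattice, for which \cite{IJ} considered non-real energies only. A sampling estimate is proved in the Appendix.

Norm convergence of the resolvents at non-real energies is due to Nakamura--Tadano \cite{NT}, and was extended by Cornean--Garde--Jensen \cite{CGJ} and Mikami--Nakamura--Tadano \cite{MNT}. Our Lemma \ref{LemOff} is a simple result of that type. Kameoka--Nakamura \cite{KN} combined norm convergence with complex distortion to prove the convergence of resonances on the square lattice. The devices used below are classical. Integrating a differential inequality in $\epsilon$ is the idea of Mourre \cite{Mourre}, and the vector field in Lemma \ref{LemKey} is the usual conjugate operator for a Fourier multiplier. The first step of that lemma is a form of the positive commutator argument of Putnam \cite{Putnam} and Kato \cite{Kato}. The Fredholm argument in \S 5 is as in Agmon \cite{Agmon}, and the radiation condition is verified by non-stationary phase, as in \cite[Lemma 4.5]{IJ}. Our contribution is the observation that the elementary bound (\ref{Intro2}) is all that the continuum limit requires.

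We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $D=-i\nabla_x$, and
$\widehat f(\xi)=\mathcal Ff(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)dx$.
The operator norm of a matrix is denoted by $|\cdot|$, and the space of bounded operators from $X$ to $Y$ by ${\bf B}(X,Y)$. Positive constants $c,C$ may change from line to line. They never depend on $h$ or $\epsilon$.

\section{Preliminaries}

\subsection{Function spaces}
Let $d\ge2$. Functions take values in ${\bf C}^N$, where $N$ is the number of vertices in a period cell. The space $H^{m,s}$ is defined by the norm
$$
\|u\|_{m,s}=\|\langle x\rangle^s\langle D\rangle^mu\|_{L^2({\bf R}^d)},
$$
and $L^{2,s}=H^{0,s}$, $H^m=H^{m,0}$. We use three textbook facts. This norm is equivalent to $\|\langle x\rangle^su\|_{H^m}$. For $m>d/2$, $H^m$ is an algebra and is embedded in the bounded continuous functions. Multiplication by a function in $C_0^\infty$ is compact from $H^{m'}$ to $H^m$ if $m'>m$.

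Throughout the paper we fix $m>d/2$ and $\sigma>d+1$, and put
$$
X=H^{m,\sigma},\qquad Y_s=H^{m,-s}.
$$
The data in \cite{IJ} belong to $X$ with $m>[d/2]+1$. Convergence in $Y_s$ implies convergence in $L^{2,-s}$ and locally uniform convergence.

We write $u\in\mathcal B^*$ if $R^{-1}\int_{|x|<R}|u|^2dx$ is bounded for $R>1$, and $u\in\mathcal B^*_0$ if in addition it tends to $0$ as $R\to\infty$.

\subsection{Sampling and interpolation}
Let $Q=[-\pi,\pi]^d$ and $Q_h=Q/h$. For $u\in\ell^2({\bf Z}^d)$ put
$$
\mathcal F_hu(\xi)=(2\pi)^{-d/2}h^d\sum_{n\in{\bf Z}^d}u(n)e^{-ihn\cdot\xi},\quad \xi\in Q_h,
$$
and $\mathcal F_hu=0$ outside $Q_h$. The function $\widetilde u=\mathcal F^{-1}\mathcal F_hu$ is the interpolation used in \cite{IJ}. It satisfies $\widetilde u(hn)=u(n)$.

For $f\in X$ let $f_h(n)=f(hn)$ and $F_h=\mathcal F_hf_h$. We include $h=0$ by setting $F_0=\widehat f$ and $Q_0={\bf R}^d$. The following lemma is proved in the Appendix.

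\begin{lemma}
\label{LemSample}
For $0\le h\le1$ and $f\in X$ we have
\begin{gather}
|F_h(\xi)|+|\nabla F_h(\xi)|\le C\|f\|_X,\quad \xi\in Q_h,
\label{Sample1}\\
\|\langle\xi\rangle^{m-1}(F_h-\widehat f\,)\|_{L^2(Q_h)}\le Ch\|f\|_{H^m}.
\label{Sample2}
\end{gather}
\end{lemma}

\subsection{Lattice operators}
In the Fourier series representation, the Laplacian $-\Delta_\Gamma$ of a periodic lattice is multiplication by a Hermitian $N\times N$ matrix $\mathcal L(e^{-i\eta})$, whose entries are trigonometric polynomials in $\eta$. Given a reference energy $E_0$, a point $d_1$ of the torus and an exponent $\nu>0$, put
$$
A(\theta)=\mathcal L(e^{-i(d_1+\theta)})-E_0,\qquad A_h(\xi)=h^{-\nu}A(h\xi).
$$
Let $H_{0,h}$ be the bounded self-adjoint operator on $\ell^2({\bf Z}^d)$ with $\mathcal F_hH_{0,h}=A_h\mathcal F_h$. In the notation of \cite{IJ} this is $-\mathcal G_h^*\Delta_{disc,h}\mathcal G_h$, where the gauge transformation $\mathcal G_h$ is multiplication by $e^{in\cdot d_1}$. As in \cite{IJ}, the outgoing solution on the lattice is the boundary value of the resolvent from the upper half plane.

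\section{The symbol near a minimum}

\subsection{Assumptions}
Let $\lambda_1(\theta)\le\cdots\le\lambda_N(\theta)$ be the eigenvalues of $A(\theta)$. We assume that the following hold for some $j$ on a neighborhood $\mathcal K\subset Q$ of $0$.

\medskip
\noindent
({\bf H-1}) \ $c|\theta|^\nu\le\lambda_j(\theta)\le C|\theta|^\nu$.

\medskip
\noindent
({\bf H-2}) {\it Either

{\rm (a)} $|\lambda_k(\theta)|\ge c$ for all $k\ne j$, or

{\rm (b)} $\lambda_{j-1}(\theta)=-\lambda_j(\theta)$, and $|\lambda_k(\theta)|\ge c$ for all $k\ne j-1,j$.}

\medskip
These conditions follow from those of \cite{IJ}. The gap conditions (B-2-1) and (B-2-2) there give (a) and (b), respectively. Condition (B-1) says that $\lambda_j>0$ on $\mathcal K\setminus\{0\}$ and $\lambda_j(0)=0$. Condition (B-3) says that
$$
P_h(\xi)=h^{-\nu}\lambda_j(h\xi)
$$
converges to a homogeneous function which is smooth for $\xi\ne0$, and is comparable with this function on $\mathcal K/h$. The limit is then positive for $\xi\neq0$ and has degree $\nu$, which gives (H-1).

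Let $\Pi(\theta)$ be the eigenprojection for $\lambda_j(\theta)$ in case (a), and the total projection for $\pm\lambda_j(\theta)$ in case (b). By Riesz' formula it is smooth near $\theta=0$. Put
$$
\Pi_h(\xi)=\Pi(h\xi),\qquad M_h=A_h\Pi_h,\qquad
\Pi_h^{\pm}=\frac12\Big(\Pi_h\pm\frac{M_h}{P_h}\Big)\quad(\xi\ne0).
$$
Thus $M_h=P_h(\Pi_h^+-\Pi_h^-)$, where $\Pi_h^\pm$ are mutually orthogonal projections with sum $\Pi_h$. In case (a), $\Pi_h^-=0$.

\begin{lemma}
\label{LemTaylor}
The exponent $\nu$ is an integer. As $h\to0$, $\Pi_h\to\Pi_0=\Pi(0)$ and $M_h\to M_0$ in $C^\infty({\bf R}^d)$, where $M_0$ is a homogeneous matrix polynomial of degree $\nu$. Moreover, $P_h\to P$ and $\Pi_h^\pm\to\Pi_0^\pm$ in $C^\infty({\bf R}^d\setminus\{0\})$, and $\nabla P\ne0$ for $\xi\ne0$.
\end{lemma}

\begin{proof}
The matrix $A\Pi$ is smooth near $0$ and has norm $\lambda_j$. By (H-1), its Taylor series starts exactly in degree $\nu$. Call the first term $M_0$. Taylor's formula gives the convergence of $\Pi_h$ and $M_h$. The convergence of $P_h$ and $\Pi_h^\pm$ follows, since $P_h^2={\rm tr}\,M_h^2/{\rm tr}\,\Pi_0$ and $P_h\ge c|\xi|^\nu$. Finally, $\xi\cdot\nabla P=\nu P>0$ by homogeneity.
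\end{proof}

We also write $P_0=P$. The limit operator is $M_0(D)$, acting on functions with values in ${\rm Ran}\,\Pi_0$. It equals $P(D)$ in case (a) and is of Dirac type in case (b).

\subsection{The localized resolvent}
Let $\kappa(\theta)$ be a bounded measurable matrix function which vanishes outside $\mathcal K$ and, in a neighborhood of $0$, is equal to $\Pi(\theta)$ or to the identity. For $z\notin{\bf R}$ define
\begin{equation}
\begin{split}
r_h(\xi,z)&=\kappa(h\xi)\big(A_h(\xi)-z\big)^{-1},\quad h>0,\\
r_0(\xi,z)&=\Pi_0\big(M_0(\xi)-z\big)^{-1}=\frac{\Pi_0^+(\xi)}{P(\xi)-z}-\frac{\Pi_0^-(\xi)}{P(\xi)+z}.
\end{split}
\label{Defr}
\end{equation}
Fix a compact interval $I\subset(0,\infty)$, and let
$$
\Omega=\{z=E+i\epsilon\,;\,E\in I,\ 0<\epsilon\le1\}.
$$

\begin{lemma}
\label{LemSplit}
There exist $h_0>0$ and $\rho\in C_0^\infty({\bf R}^d\setminus\{0\})$ such that for $0\le h<h_0$ and $z\in\Omega$
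\begin{equation}
r_h=\frac{\rho\,\Pi_h^+}{P_h-z}+b_h,\qquad |b_h|+|\partial_zb_h|\le C\langle\xi\rangle^{-\nu}.
\label{Split}
\end{equation}
\end{lemma}

\begin{proof}
By (H-1), there are $0<R_1<R_2$, independent of $h$, such that on $\mathcal K/h$ we have $P_h\le\frac12\min I$ for $|\xi|\le R_1$, and $P_h\ge2\max I$ for $|\xi|\ge R_2$. The eigenvalues of $A_h(\xi)$ are $P_h$, possibly $-P_h$, and others of modulus at least $ch^{-\nu}$. Note also that $\langle\xi\rangle\le C/h$ on $\mathcal K/h$. Hence, for small $h$, every eigenvalue $\mu$ satisfies $|\mu-z|\ge c\langle\xi\rangle^\nu$, with the single exception of $\mu=P_h(\xi)$ on the shell $R_1\le|\xi|\le R_2$.

Take $\rho=1$ on this shell. For small $h$, the contribution of $P_h$ to $r_h$ on ${\rm supp}\,\rho$ is $\Pi_h^+/(P_h-z)$. Therefore $b_h$ is a sum of at most $N$ terms $B/(\mu-z)$, where $B$ is uniformly bounded and independent of $z$, and $\mu$ is not exceptional. The case $h=0$ is read off from (\ref{Defr}) in the same way.
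\end{proof}

\section{The equation without potential}
For $h\ge0$, $z\notin{\bf R}$ and $f\in X$ we define
$$
T_h(z)f=\mathcal F^{-1}\big(r_h(\cdot,z)F_h\big).
$$
If $h>0$, then $T_h(z)f=\kappa(hD)\widetilde u_h$, where $u_h=(H_{0,h}-z)^{-1}f_h$. Let $\chi$ be a smooth cutoff vanishing outside $\mathcal K$ and equal to $1$ near $0$. For $\kappa=\chi\Pi$, the function $T_h(z)f$ is the localized solution $\widetilde v_h(x,z)$ of \cite[Theorems 4.6, 4.7]{IJ}.\footnote{In the formula for $\widetilde v_h$ in those theorems the integrand is printed as $\widehat u_h$. We read it as the localized function $\widehat v_h$, which is defined on the preceding line and is the one treated in the proof.} One may also omit the projection by taking $\kappa=\chi$.

\subsection{Convergence off the real axis}

\begin{lemma}
\label{LemOff}
Let $\Lambda\subset{\bf C}\setminus{\bf R}$ be compact. Then $T_h(z)\to T_0(z)$ in ${\bf B}(X,H^m)$ as $h\to0$, uniformly for $z\in\Lambda$.
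\end{lemma}

\begin{proof}
For $h\xi\in\mathcal K$, each eigenvalue $\mu$ of $A_h(\xi)$ satisfies $|\mu|\ge c|\xi|^\nu$, and $|\mu-z|\ge c(1+|\mu|)$ for $z\in\Lambda$. Hence $|r_h|\le C\langle\xi\rangle^{-\nu}$, and the same holds for $r_0$. On any fixed ball, $r_h=\Pi_h(M_h-z)^{-1}+O(h^\nu)$ converges uniformly to $r_0$. These two facts show that $r_h\to r_0$ uniformly on ${\bf R}^d\times\Lambda$. Now write
$$
r_hF_h-r_0\widehat f=r_h(F_h-\widehat f\,)+(r_h-r_0)\widehat f.
$$
Since $\nu\ge1$ and $r_h=0$ outside $Q_h$, (\ref{Sample2}) gives
$$
\|T_h(z)f-T_0(z)f\|_{H^m}\le C\big(h+\sup|r_h-r_0|\big)\|f\|_{H^m}. \qedhere
$$
\end{proof}

\subsection{Estimates near the real axis}
The next lemma is the main point of the proof.

\begin{lemma}
\label{LemKey}
Let $K$ be a compact subset of an open set $U\subset{\bf R}^d$. Let $p\in C^2(U)$ be real, with $|\nabla p|\ge c_0>0$ and $|\nabla^2p|\le C_0$. Let $F\in C^1$ be supported in $K$, and put
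$$
w(z)=\mathcal F^{-1}\Big(\frac{F}{p-z}\Big),\quad z=E+i\epsilon,\quad\epsilon>0.
$$
Then for $0\le s\le1$
$$
\|w(z)\|_{L^2}\le C\epsilon^{-1/2}\|F\|_{C^1},\qquad
\|w'(z)\|_{L^{2,-s}}\le C\epsilon^{s-3/2}\|F\|_{C^1},
$$
where $w'=dw/dz$ and $C$ depends only on $K,U,c_0,C_0$.
\end{lemma}

\begin{proof}
Let $\|F\|_{C^1}=1$. The vector field $a=\nabla p/|\nabla p|^2$ is bounded in $C^1(U)$ and satisfies $a\cdot\nabla p=1$. Take $0\le\psi\in C_0^\infty(U)$ with $\psi=1$ on $K$. Then
\begin{equation}
\int_K\frac{\epsilon\,d\xi}{|p-z|^2}
\le\int\psi\,a\cdot\nabla\arctan\frac{p-E}{\epsilon}\,d\xi
\le\frac\pi2\int|{\rm div}(\psi a)|\,d\xi\le C.
\label{Arctan}
\end{equation}
By Plancherel's formula this gives $\|w\|_{L^2}\le C\epsilon^{-1/2}$, and hence $\|w'\|_{L^2}\le C\epsilon^{-3/2}$. Next,
$$
\mathcal Fw'=\frac{F}{(p-z)^2}
=\sum_{k=1}^d\Big(\frac{\partial_k(a_kF)}{p-z}-\partial_k\frac{a_kF}{p-z}\Big).
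$$
By (\ref{Arctan}), each fraction on the right has $L^2$-norm at most $C\epsilon^{-1/2}$. Under $\mathcal F^{-1}$ the derivative $\partial_k$ becomes multiplication by $-ix_k$. Therefore $\|w'\|_{L^{2,-1}}\le C\epsilon^{-1/2}$. By H\"older's inequality,
$$
\|w'\|_{L^{2,-s}}\le\|w'\|_{L^2}^{1-s}\,\|w'\|_{L^{2,-1}}^{s}\le C\epsilon^{s-3/2}. \qedhere
$$
\end{proof}

\begin{theorem}
\label{ThmFree}
Assume {\rm (H-1)} and {\rm (H-2)}, and let $s>1/2$. For $0\le h<h_0$, the map $z\mapsto T_h(z)\in{\bf B}(X,Y_s)$ extends continuously to $\overline\Omega$, and
$$
\sup_{z\in\overline\Omega}\|T_h(z)-T_0(z)\|_{{\bf B}(X,Y_s)}\to0\quad\text{as}\quad h\to0.
$$
In particular, for $f\in X$ and $E\in I$, $T_h(E+i0)f\to T_0(E+i0)f$ in $L^{2,-s}$ and locally uniformly.
\end{theorem}

\begin{proof}
We may assume $s\le1$. Insert (\ref{Split}) into $\langle D\rangle^mT_h(z)f$. By (\ref{Sample2}), the term containing $b_h$ and its $z$-derivative have $L^2$-norm at most $C\|f\|_X$. To the other term we apply Lemma \ref{LemKey} with
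$$
p=P_h,\qquad F=\langle\xi\rangle^m\rho\,\Pi_h^+F_h,\qquad K={\rm supp}\,\rho,
$$
and with $U$ a relatively compact neighborhood of $K$ in ${\bf R}^d\setminus\{0\}$. After decreasing $h_0$, Lemma \ref{LemTaylor} and (\ref{Sample1}) show that $c_0,C_0$ are independent of $h$ and that $\|F\|_{C^1}\le C\|f\|_X$. Thus for $z\in\Omega$ and $0\le h<h_0$
\begin{equation}
\|T_h(z)\|_{{\bf B}(X,H^m)}\le C\epsilon^{-1/2},\qquad
\|T_h'(z)\|_{{\bf B}(X,Y_s)}\le C\epsilon^{s-3/2}.
\label{Uniform}
\end{equation}
Integrating the second inequality, we get
\begin{equation}
\|T_h(E+i\delta)-T_h(E+i\epsilon)\|_{{\bf B}(X,Y_s)}\le C\delta^{s-1/2},\quad 0<\epsilon\le\delta\le1.
\label{Holder}
\end{equation}
Hence $T_h(E+i0)$ exists as a norm limit, uniformly in $E\in I$. The extension is therefore continuous, and (\ref{Holder}) also holds for $\epsilon=0$. By (\ref{Holder}) and Lemma \ref{LemOff}, applied to $\Lambda=\Omega\cap\{{\rm Im}\,z\ge\delta\}$,
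$$
\limsup_{h\to0}\,\sup_{z\in\overline\Omega}\|T_h(z)-T_0(z)\|_{{\bf B}(X,Y_s)}\le2C\delta^{s-1/2}.
$$
Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{The limit equation}
It remains to describe the limit in the terms of \cite{IJ}. From here to the end of the section the lattice plays no role.

\begin{definition}
A symbol $p_-(x,\xi)$ belongs to $\mathcal P_-$ if $|\partial_x^\alpha\partial_\xi^\beta p_-|\le C_{\alpha\beta}\langle x\rangle^{-|\alpha|}$ for all $\alpha,\beta$, if it vanishes for $\xi$ outside a compact subset of ${\bf R}^d\setminus\{0\}$, and if for some $0\le\delta<1$
$$
p_-(x,\xi)=0\quad\text{when}\quad|x|>1,\quad x\cdot\nabla P(\xi)>\delta|x||\nabla P(\xi)|.
$$
A function $u\in\mathcal B^*$ is {\it outgoing} if $p_-(x,D)u\in\mathcal B_0^*$ for all $p_-\in\mathcal P_-$.
\end{definition}

Condition (U-1) of \cite{IJ} is the uniqueness of outgoing solutions for $P(D)-E$. It is used below only for the word ``unique''.

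\begin{theorem}
\label{ThmLimit}
Let $f\in X$ and $E\in I$. Then $T_0(E+i0)f=v^++v^-$, where
\begin{equation}
(P(D)-E)v^+=\Pi_0^+(D)f,\qquad(-P(D)-E)v^-=\Pi_0^-(D)f.
\label{LimitEq}
\end{equation}
Here $v^-$ is the unique $L^2$-solution of its equation, and $v^+\in\mathcal B^*$ satisfies
\begin{equation}
|p_-(x,D)v^+(x)|\le C\langle x\rangle^{-d},\quad p_-\in\mathcal P_-.
\label{Radiation}
\end{equation}
In particular $p_-(x,D)v^+\in L^2$, so that $v^+$ is an outgoing solution, and under {\rm (U-1)} the unique one. In case {\rm (a)}, $v^-=0$ and $\Pi_0^+=\Pi_0$.
\end{theorem}

\begin{proof}
Put $v^\pm(z)=\mathcal F^{-1}\big(\Pi_0^\pm\widehat f/(\pm P-z)\big)$, so that $T_0(z)f=v^+(z)+v^-(z)$. Since $P+E\ge E>0$, $v^-(E+i\epsilon)$ converges in $L^2$ to the unique $L^2$-solution $v^-$ of the second equation. Hence $v^+(E+i\epsilon)$ converges in $L^{2,-1}$, and its limit $v^+$ solves the first. (Near $\xi=0$, where $P$ need not be smooth, the Fourier transforms converge in $L^2$ and the product with $P$ is taken pointwise.)

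Let $v=v^++v^-$ and $R>1$. By (\ref{Uniform}) and (\ref{Holder}) with $s=1$,
$$
\|v\|_{L^2(|x|<R)}\le\|T_0(E+i/R)f\|_{L^2}+\langle R\rangle\|v-T_0(E+i/R)f\|_{L^{2,-1}}\le CR^{1/2}.
$$
Thus $v$ and $v^+$ belong to $\mathcal B^*$.

To prove (\ref{Radiation}), put $\phi=x\cdot\xi-tP(\xi)$. For ${\rm Im}\,z>0$ we have
$$
p_-(x,D)v^+(z)=i(2\pi)^{-d/2}\int_0^\infty e^{itz}\Big(\int e^{i\phi}p_-(x,\xi)\Pi_0^+(\xi)\widehat f(\xi)\,d\xi\Big)dt.
$$
For $|x|>1$ and $\xi\in{\rm supp}\,p_-(x,\cdot)$,
$$
|\nabla_\xi\phi|^2\ge(1-\delta)\big(|x|^2+t^2|\nabla P|^2\big)\ge c(|x|+t)^2,
$$
while all $\xi$-derivatives of $\phi$ are $O(|x|+t)$. Since $\sigma>d+1$, we have $\widehat f\in H^{d+1}$. We may therefore integrate by parts $d+1$ times with $-i|\nabla_\xi\phi|^{-2}\nabla_\xi\phi\cdot\nabla_\xi$, which bounds the inner integral by $C(|x|+t)^{-d-1}$. Integration in $t$ gives the bound $C|x|^{-d}$, uniformly in $z\in\Omega$. Finally, $e^{ix\cdot\xi}p_-(x,\xi)$ is a test function of $\xi$ depending continuously on $x$. Hence $p_-(x,D)v^+$ is continuous and is the pointwise limit of $p_-(x,D)v^+(E+i\epsilon)$. This proves (\ref{Radiation}).
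\end{proof}

\section{Adding a potential}
We now suppose that the minimum is global.

\medskip
\noindent
({\bf H-3}) {\it Conditions {\rm (H-1)} and {\rm (H-2)(a)} hold with $\mathcal K=Q$.}

\medskip
\noindent
({\bf H-4}) {\it $V\in H^m$ is real, scalar and compactly supported.}

\medskip
\noindent
({\bf U-2}) {\it For $E\in I$, the only outgoing solution of $(P(D)+V-E)u=0$ is $u=0$.}

\medskip
In \cite[\S 5]{IJ}, conditions (C-1) and (C-2) are added to those of \S 3 there. They say that $\lambda_j>0$ on $Q\setminus\{0\}$ and that the other bands stay away from $0$, so (H-3) follows by compactness. Condition (H-4) is their (V-2); if $V$ and $f$ are given with different Sobolev orders greater than $d/2$, we take the smaller one as $m$. Condition (U-2) is theirs as well, and $I$ may consist of one point.

Let $\kappa$ be the characteristic function of $Q$. Then $T_h(z)f$ is the interpolation of $(H_{0,h}-z)^{-1}f_h$, without any localization. Let $V_h$ be multiplication by $V(hn)$. Since $H^m$ is an algebra, $V\in{\bf B}(Y_s,X)$ for every $s$.

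\begin{lemma}
\label{LemFredholm}
For $E\in I$, the operator $1+VT_0(E+i0)$ is invertible on $X$.
\end{lemma}

\begin{proof}
For $z\notin{\bf R}$, $T_0(z)$ is bounded from $X$ to $H^{m+\nu}$, so $VT_0(z)$ is compact on $X$. Its norm limit $VT_0(E+i0)$ is also compact, and it suffices to show injectivity. Suppose that $g=-Vu$ with $u=T_0(E+i0)g$. By Theorem \ref{ThmLimit}, $u$ is outgoing and $(P(D)-E)u=\Pi_0g$. Since $\Pi_0u=u$, the right-hand side is $-Vu$. Hence $u=0$ by (U-2), and $g=0$.
\end{proof}

\begin{theorem}
\label{ThmPot}
Assume {\rm (H-3)}, {\rm (H-4)} and {\rm (U-2)}, and let $s>1/2$. For $f\in X$ put
$$
u_h(z)=(H_{0,h}+V_h-z)^{-1}f_h.
$$
Then, for small $h$ and all $E\in I$, the limit $\widetilde u_h(E+i0)$ exists in $Y_s$. As $h\to0$ it converges in $Y_s$, uniformly for $E\in I$ and $\|f\|_X\le1$, to the unique outgoing solution $u$ of
$$
(P(D)+V-E)u=\Pi_0f.
$$
This solution satisfies $u=\Pi_0u$, and $|p_-(x,D)u(x)|\le C\langle x\rangle^{-d}$ for $p_-\in\mathcal P_-$.
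\end{theorem}

\begin{proof}
By Lemma \ref{LemFredholm} and norm continuity, $(1+VT_0(E+i0))^{-1}$ is bounded uniformly on $I$. By Theorem \ref{ThmFree} and a Neumann series, $1+VT_h(E+i\epsilon)$ is then invertible on $X$ for $E\in I$ and all small $h,\epsilon\ge0$, with uniformly bounded inverse.

Let $h,\epsilon>0$ and $z=E+i\epsilon$. Put $g=(1+VT_h(z))^{-1}f$ and $w=T_h(z)g$, so that $g=f-Vw$. The function $w$ interpolates the sequence $w_h=(H_{0,h}-z)^{-1}g_h$. Sampling $g=f-Vw$ therefore gives $(H_{0,h}-z)w_h=f_h-V_hw_h$, that is, $w_h=u_h(z)$. We have shown that
\begin{equation}
\widetilde u_h(z)=T_h(z)\big(1+VT_h(z)\big)^{-1}f.
\label{ResEq}
\end{equation}
By Theorem \ref{ThmFree}, we can let $\epsilon\to0$ and then $h\to0$ in the operator norm on the right-hand side, uniformly in $E$. The limit is $u=T_0(E+i0)g$, where $g\in X$ satisfies $g=f-Vu$. Then $u=\Pi_0u$, and the remaining assertions follow from Theorem \ref{ThmLimit} applied to $g$, together with (U-2).
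\end{proof}

We have written the equation in the gauge of \cite[Theorem 6.3]{IJ}, which is how \cite[Theorem 5.4]{IJ} has to be read when $d_1\ne0$. For $d_1=0$ there is no gauge transformation. The locally uniform convergence in \cite[Corollary 5.5]{IJ} is part of the convergence in $Y_s$.

\section{Non-real energies}
The results of \cite[\S 6]{IJ} require no further work, and hold without a weight.

\begin{theorem}
Let $z\notin{\bf R}$ and $f\in X$. Under {\rm (H-1)} and {\rm (H-2)}, $T_h(z)f\to T_0(z)f$ in $H^m$. Under {\rm (H-3)} and {\rm (H-4)}, $\widetilde u_h(z)\to(P(D)+V-z)^{-1}\Pi_0f$ in $H^m$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{LemOff}. For the second, argue as in Lemma \ref{LemFredholm}. The function $u=T_0(z)g$ now lies in $H^\nu$, the domain of the self-adjoint operator $P(D)+V$, so $(P(D)+V-z)u=0$ implies $u=0$. Thus $1+VT_0(z)$ is invertible, and we can pass to the limit in (\ref{ResEq}) by Lemma \ref{LemOff}.
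\end{proof}

\section{Examples}
We take the symbols from \cite[\S\S 7--9]{IJ}. When $P$ is a positive quadratic form, (U-2) is the classical uniqueness theorem for the Helmholtz equation with a compactly supported potential, and it is used as such in \cite[\S 7]{IJ}. In dimension $2$ we put
$$
q(\eta)=1+e^{i\eta_1}+e^{i\eta_2},\qquad G(\xi)=\xi_1^2-\xi_1\xi_2+\xi_2^2.
$$
Then $|q(\eta)|\le3$, with equality on $Q$ only at $\eta=0$, and $|q(\eta)|=3-\frac13G(\eta)+O(|\eta|^4)$.

\subsection{Square lattice}
Here $N=1$ and $A(\theta)=4\sum_k\sin^2(\theta_k/2)$. Condition (H-3) holds with $\nu=2$, and Theorem \ref{ThmPot} gives the limit $-\Delta+V$.

\subsection{Hexagonal lattice}
The eigenvalues of the symbol are $\pm|q(\eta)|/3$. Take $E_0=0$, $d_1=(2\pi/3,-2\pi/3)$ and $\nu=1$. With $\omega=e^{2\pi i/3}$ we have $q(d_1+\theta)=\ell(\theta)+O(|\theta|^2)$, where $\ell(\theta)=i(\omega\theta_1+\overline\omega\theta_2)$ and $|\ell|^2=G$. Thus (H-1) and (H-2)(b) hold near $0$, and Theorem \ref{ThmFree} gives the massless Dirac operator with symbol
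$$
M_0(\xi)=-\frac13\begin{pmatrix}0&\ell(\xi)\\ \overline{\ell(\xi)}&0\end{pmatrix}.
$$

\subsection{Kagome lattice}
Take $E_0=-1$ and $d_1=0$. The eigenvalues of $A(\theta)$ are $(3\pm|q(\theta)|)/4$ and $3/2$. Hence (H-3) holds with $\nu=2$ and $P=G/12$. Unique continuation fails on this lattice, and for that reason \cite{IJ} treats it at non-real energies only. Theorem \ref{ThmPot} does not use unique continuation on the lattice, and gives the convergence of outgoing solutions, with a potential, at every $E>0$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{LemSample}]
Sobolev's inequality gives $|f(x)|\le C\|f\|_X\langle x\rangle^{-\sigma}$. For $0<h\le1$,
$$
h^d\sum_{n\in{\bf Z}^d}\langle hn\rangle^{1-\sigma}\le C\int\langle x\rangle^{1-\sigma}dx<\infty,
$$
since $\sigma>d+1$. This proves (\ref{Sample1}), including the case $h=0$.

For (\ref{Sample2}) we use the usual aliasing argument. Let $h>0$. Since $\widehat f\in L^1$, comparison of Fourier coefficients gives Poisson's formula
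$$
F_h(\xi)=\sum_{k\in{\bf Z}^d}\widehat f(\xi_k),\quad \xi_k=\xi+2\pi k/h,\quad\text{for a.e. }\xi\in Q_h.
$$
For $k\ne0$ we have $|\xi_k|\ge c|k|/h$. As $2m>d$, the Cauchy--Schwarz inequality yields
$$
|F_h(\xi)-\widehat f(\xi)|^2\le Ch^{2m}\sum_{k\ne0}|\xi_k|^{2m}|\widehat f(\xi_k)|^2.
$$
Integrating over $Q_h$, we obtain $\|F_h-\widehat f\,\|_{L^2(Q_h)}\le Ch^m\|f\|_{H^m}$. Since $m>1$, we have $\langle\xi\rangle^{m-1}\le Ch^{1-m}$ on $Q_h$, and (\ref{Sample2}) follows.
\end{proof}

\end{document}
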